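\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kb}{\overline{k}}
\newcommand{\kab}{k^{\mathrm{ab}}}
\newcommand{\Th}{\widehat{T}}

\title[Fibrations in torsors under a torus]{A short proof of Smeets's theorem on fibrations in torsors under a torus}
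\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a torus over a number field, and let $X\to\mathbb{P}^1$ be a fibration in torsors under $T$. Smeets proved, under Schinzel's hypothesis and certain abelianness conditions, that the rational points of $X$ are dense in its Brauer--Manin set. We give a simpler proof. A direct argument with id\`ele classes replaces equivariant compactifications, the specialisation of Brauer groups and Sansuc's theorem. Evaluation along a section disposes of the primes produced by Schinzel's hypothesis. The assumption that $T$ be quasi-split by an abelian extension is no longer needed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{History and results}
Throughout, $k$ is a number field, $\kb$ is an algebraic closure, and $\kab\subseteq\kb$ is the maximal abelian extension of $k$. We write $\A_k$ for the ad\`eles of $k$ and $\eta=\Spec k(t)$ for the generic point of $\mathbb{P}^1_k$. Our reference for Brauer groups and the Brauer--Manin pairing is \cite{CTSk}.

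The fibration method looks for rational points of a variety in the fibres of a morphism to $\mathbb{P}^1_k$. Harari \cite{Har} allowed Brauer--Manin obstructions in the fibres, for fibrations with very little degeneration. Colliot-Th\'el\`ene, Skorobogatov and Swinnerton-Dyer \cite{CTSD,CTSSD} used Schinzel's hypothesis to allow many degenerate fibres, but no obstruction in the smooth ones. Both difficulties occur in the following class.

\begin{defi}
Let $T$ be a $k$-torus and $X$ a smooth, projective, geometrically connected $k$-variety. A dominant morphism $f:X\to\mathbb{P}^1_k$ is a \emph{fibration in torsors under $T$} if some dense open subset of $X_\eta$ is a torsor under $T\times_k\eta$.
\end{defi}

Wei \cite{Wei} treated certain equations $N_{K/k}(\mathbf{x})=P(t)$ with $K/k$ abelian; see also Liang \cite{Liang}. Smeets extended Wei's result as follows.

\begin{theo}[{\cite[Th\'eor\`eme 1.2]{Sm}}]\label{smeets}
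Let $f:X\to\mathbb{P}^1_k$ be a fibration in torsors under a $k$-torus $T$ which becomes quasi-trivial over $\kab$. The group $\Br(X_\eta)/\Br(\eta)$ is finite. Suppose that it is generated by the images of
\[
\Br(X^\circ)\quad\text{and}\quad\Ker[\Br(X_\eta)\to\Br(X_\eta\otimes_k\kab)],
\]
where $X^\circ\subseteq X$ is an open subset such that $X^\circ\to\mathbb{A}^1_k$ is smooth, surjective, generically projective with connected fibres, and has a section over $\kab$. Under Schinzel's hypothesis, $X(k)$ is dense in $X(\A_k)^{\Br(X)}$.
\end{theo}

Later work went in several directions. Skorobogatov \cite{Sko} reduced the density question for such fibrations, by descent, to the arithmetic of auxiliary varieties. Harpaz and Wittenberg \cite{HW} proved a general fibration theorem under a different conjecture, and an unconditional one for zero-cycles. With Wei \cite{HWW}, they showed that Schinzel's hypothesis suffices when the degenerate fibres are split by cyclic, or by certain non-abelian, extensions. Applied to torsors under tori, each of these approaches needs Sansuc's theorem \cite{San} on the Brauer--Manin obstruction for such torsors, together with descent theory or a specialisation theorem for Brauer groups.

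We use none of these three tools. Theorem \ref{smeets} will follow in a few lines (\S\ref{deduction}) from the next statement, in which $T$ is arbitrary.

\begin{theo}\label{main}
Let $f:X\to\mathbb{P}^1_k$ be a fibration in torsors under a $k$-torus $T$. Suppose that there is a point $\sigma\in X_\eta(\kab(t))$ such that
\begin{equation}\label{hyp}
\Br(X_\eta)=f^*\Br(\eta)+\Ker[\sigma^*:\Br(X_\eta)\to\Br(\kab(t))].
\end{equation}
Under Schinzel's hypothesis, $X(k)$ is dense in $X(\A_k)^{\Br(X)}$.
\end{theo}

\begin{rema}
The proof is simpler than that of \cite{Sm} in two ways.

(a) In \cite{Sm}, one replaces $X$ by a model built from an equivariant compactification of $T$. One then compares Picard groups to identify the Brauer groups of the closed and generic fibres (Lemme 2.1 there), and finally applies Sansuc's theorem to a closed fibre. Proposition \ref{fibres} replaces this whole chain. It works on the given model and never computes the Brauer group of a fibre. It rests on two facts of class field theory, (CF1) and (CF2) below, which already underlie that lemma and Sansuc's theorem respectively.

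(b) At the primes produced by Schinzel's hypothesis, \cite{Sm} controls the Brauer classes at all local points of the fibre. This uses the assumption on $T$, a computation of the Brauer group of $X^\circ$ over an abelian extension (Lemme 2.3 there), and a separate argument for each kind of generator. But one local point is enough, and $\sigma$ provides it.
\end{rema}

The proof occupies \S\ref{prelim} and \S\ref{proof}. In \S\ref{appl} we recover Smeets's corollary on cyclic extensions, and in \S\ref{schinzel} we justify the standard form of Schinzel's hypothesis that we use.

\subsection{Credits}
The choice of a fibre by means of the formal lemma, Schinzel's hypothesis and reciprocity is that of \cite{CTSD,CTSSD,Wei,Sm}; the reciprocity argument goes back to Hasse. The use of Nakayama--Tate duality to study approximation on tori is due to Voskresenski\u{\i} \cite{Vos} and Sansuc \cite{San}, and Proposition \ref{fibres} is a version of Sansuc's theorem for a family. The link between unramified classes and classes trivial on cyclic subgroups comes from Colliot-Th\'el\`ene and Sansuc \cite{CTS}. Brauer classes vanishing along a section defined over $k$ appear in Harari's work \cite{Har}.

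\section{Preliminaries on families of torsors under a torus}\label{prelim}

Let $f:X\to\mathbb{P}^1_k$ be a fibration in torsors under $T$. Choose a dense open $U\subseteq\mathbb{A}^1_k$ such that $X_U=f^{-1}(U)$ is smooth over $U$ with geometrically integral fibres, and contains an open subset $V$ which is a $U$-torsor under $T$. Let $L/k$ be a finite Galois extension splitting $T$, with group $G$, and let $\Th$ be the character group of $T$. Since $\Pic(U_L)=0$, the torsor is trivial over $L$:
\begin{equation}\label{triv}
V_L\simeq U_L\times\mathbb{G}_m^r.
\end{equation}

In particular $X$ and $X_\eta$ are geometrically rational. Their geometric Brauer groups therefore vanish, and their geometric Picard groups are lattices, which have finite $H^1$. By the Hochschild--Serre spectral sequence,
\begin{equation}\label{finite}
\Br(X)/\Br(k)\ \text{ and }\ \Br(X_\eta)/\Br(\eta)\ \text{ are finite.}
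\end{equation}

Write $C_L=\A_L^*/L^*$, $J=(\A_k\otimes_k\kb)^*$ and $C=J/\kb^*$. Recall that the map $H^2(k,J)\to H^2(k,C)$ is the sum of the local invariants $\bigoplus_v\Br(k_v)\to\Q/\Z$. We shall use two further classical facts.

\begin{itemize}
\item[(CF1)] For a number field $F$, one has $H^3(F,\overline{F}^*)=0$ and $H^3(F,\Z)=0$. See \cite[\S 11.4]{Tate} and \cite[I, Corollary 4.17]{Mil}.
\item[(CF2)] (Nakayama--Tate duality, \cite[(3.1.5)]{NSW}.) The formula $\langle c,a\rangle=\inv(c_*a)$ defines a perfect pairing of finite groups
\[
\frac{\Hom_G(\Th,C_L)}{N_G\Hom(\Th,C_L)}\times H^2(G,\Th)\longrightarrow\Q/\Z.
\]
The same holds with $(G,C_L)$ replaced by $(G_w,L_w^*)$, where $w$ is a finite place of $L$ and $G_w$ is its decomposition group.
\end{itemize}

\begin{prop}\label{fibres}
There is a finite set $B\subset\Br(X_U)$ with the following property. Let $\lambda\in U(k)$, and let $x\in V_\lambda(\A_k)$ be orthogonal to $B$. Then, for any finite set $S$ of places, $V_\lambda(k)$ contains points arbitrarily close to $x$ at the places of $S$.
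\end{prop}

\begin{proof}
\emph{Step 1: the set $B$.} By \eqref{triv}, a unit $h$ on $V_{\kb}$ is the product of a unit on $U_{\kb}$ and a monomial. So it has a weight $m\in\Th$, characterised by $h(\tau y)=m(\tau)h(y)$ for $\tau\in T$ and $y\in V$. We obtain an exact sequence of Galois modules
\[
1\longrightarrow\kb[U]^*\longrightarrow\kb[V]^*\longrightarrow\Th\longrightarrow0,
\]
and every weight is that of a unit defined over $L$. The module $\kb[U]^*$ is the direct sum of $\kb^*$ and the permutation module with basis the functions $t-e$, for $e\in\kb\setminus U(\kb)$. Its $H^3$ vanishes by Shapiro's lemma and (CF1). Hence each $a\in H^2(G,\Th)$, once inflated to $H^2(k,\Th)$, lifts to a class $b_a\in H^2(k,\kb[V]^*)$. We use the same name for its image in $\Br(V)$. Let $A_0\subseteq H^2(G,\Th)$ be the finite group of classes which vanish on every cyclic subgroup of $G$, and put
\[
B=\{b_a: a\in A_0\}.
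\]

We check that $B\subset\Br(X_U)$. The residues of $b_a$ along the divisors of $X_U$ are given by its image in $H^2(k,\Div X_{U,\kb})$. The divisor on $X_{U,\kb}$ of a unit of $V_{\kb}$ depends only on its weight, so the divisor map factors as
\[
\kb[V]^*\longrightarrow\Th\longrightarrow\Div X_{U,L}\longrightarrow\Div X_{U,\kb}.
\]
Now $\Div X_{U,L}$ is a direct sum of modules $\Z[G/H]$. The image of $a\in A_0$ in $H^2(G,\Z[G/H])=\Hom(H,\Q/\Z)$ is a character which is trivial on every cyclic subgroup of $H$, so it is zero. By purity, $b_a\in\Br(X_U)$.

\smallskip
\emph{Step 2: the id\`ele class of a point.} Evaluation at any point $x\in V_\lambda(\A_k)$ is a Galois-equivariant homomorphism $\kb[V]^*\to J$. It sends $\kb[U]^*$ into $\kb^*$, because $\lambda$ is rational. It therefore induces a homomorphism $\Th\to C$, with values in $C_L$, which we denote by
\[
c(x)\in\Hom_G(\Th,C_L).
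\]
It has three properties.
\begin{enumerate}
\item[(i)] For $a\in H^2(G,\Th)$, one has $\langle c(x),a\rangle=\sum_v\inv_v b_a(x_v)$. Indeed, both sides are the image of $b_a$ in $H^2(k,C)$.
\item[(ii)] For $\tau\in T(\A_k)=\Hom_G(\Th,\A_L^*)$, one has $c(\tau x)=\overline{\tau}\,c(x)$, where $\overline\tau$ is $\tau$ taken modulo $L^*$. This is the definition of the weight.
\item[(iii)] If $c(x)=1$, then $x\in V_\lambda(k)$. Indeed, the coordinates of $x$ in \eqref{triv} then lie in $L^*$, so $x$ is a $G$-invariant $L$-point.
\end{enumerate}

\smallskip
\emph{Step 3: making the class trivial.} Suppose that $x$ is orthogonal to $B$. By (i), the character $\langle c(x),\cdot\rangle$ of $H^2(G,\Th)$ is trivial on $A_0$. By Chebotarev's theorem, there is a finite set $\Sigma$ of finite places $v\notin S$, each with a chosen place $w$ of $L$ above it, such that the groups $G_w$ are exactly the cyclic subgroups of $G$. Restriction is then an injection
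\[
H^2(G,\Th)/A_0\hookrightarrow\bigoplus_{v\in\Sigma}H^2(G_w,\Th).
\]
Extend our character to the right-hand side. Since $T(k_v)=\Hom_{G_w}(\Th,L_w^*)$, the local case of (CF2) shows that the extension is given by an element $\tau\in\prod_{v\in\Sigma}T(k_v)\subset T(\A_k)$. Replacing $x$ by $\tau^{-1}x$ changes nothing at $S$. So we may assume, by (ii), that $\langle c(x),\cdot\rangle=0$.

By the global case of (CF2), $c(x)$ is now the norm of an element of $\Hom(\Th,C_L)=T(\A_L)/T(L)$. The split torus $T_L$ satisfies weak approximation, so this element has a representative $u\in T(\A_L)$ as close to $1$ as we wish at the places above $S$. The point $N_G(u)^{-1}x$ is close to $x$ at $S$, and it is rational by (ii) and (iii).
\end{proof}

\section{Proof of the main result}\label{proof}

We need the two usual tools of the fibration method. The first is Harari's formal lemma (\cite[Corollaire 2.6.1]{Har}; see also \cite[\S 13.4]{CTSk}).

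\begin{lemm}\label{formal}
Let $V$ be a dense open subset of a smooth, projective, geometrically integral $k$-variety $X$, and let $B'\subset\Br(V)$ be finite. Let $S$ be a finite set of places, and let $(x_v)\in\prod_{v\in S}V(k_v)$ be the projection of a point of $X(\A_k)^{\Br(X)}$. Then there are a finite set $S_1\supseteq S$ and points $x_v\in V(k_v)$, for $v\in S_1\setminus S$, such that $\sum_{v\in S_1}\inv_v b(x_v)=0$ for all $b\in B'$.
\end{lemm}

The second is Serre's form (H$_1$) of Schinzel's hypothesis \cite[\S 4]{CTSD}; see also \S\ref{schinzel}.

\begin{lemm}\label{H1}
Assume Schinzel's hypothesis. Let $F_1,\dots,F_s\in\cO_S[t]$ be monic and irreducible over $k$, where the finite set $S$ contains the archimedean places and the places above the primes $p\le d=[k:\Q]\sum_i\deg F_i$. For $v\in S$, let $\Omega_v\subseteq k_v$ be non-empty and open. Suppose that $\Omega_v$ contains all large positive numbers if $v$ is real, and has bounded complement if $v$ is complex. Then some $\lambda\in\cO_S$ lies in every $\Omega_v$ and is such that each $F_i(\lambda)$ generates a maximal ideal of $\cO_S$.
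\end{lemm}

\subsection{Proof of Theorem \ref{main}}
Take $U$, $V$ and $B$ as in \S\ref{prelim}. By the reciprocity law, the conclusion of Proposition \ref{fibres} survives if we shrink $U$ and add classes from $f^*\Br(U)$ to the elements of $B$. By \eqref{hyp}, we may thus assume that $\sigma^*b=0$ for all $b\in B$. The point $\sigma$ is defined, and these finitely many equalities hold, over $M(t)$ for some finite abelian extension $M/k$. After shrinking $U$ again, we have a $U$-morphism
\begin{equation}\label{section}
\sigma:U_M\to X_U\quad\text{with}\quad\sigma^*b=0\ \text{ in $\Br(U_M)$ for all }b\in B.
\end{equation}

\smallskip
\emph{The local conditions.} By \eqref{finite}, the set $X(\A_k)^{\Br(X)}$ is open in $X(\A_k)$. So it is enough to find a rational point in any subset of it of the form
\[
\prod_{v\in S}W_v\times\prod_{v\notin S}X(k_v),
\]
where $S$ is finite and contains the archimedean places, and each $W_v$ is non-empty and open. Since $V(k_v)$ is dense in $X(k_v)$, we may assume that $W_v\subseteq V(k_v)$ and that each $b\in B$ is constant on $W_v$. The sets $f(W_v)$ are open, because $V\to U$ is smooth.

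By weak approximation, some point of $U(k)$ lies in $f(W_v)$ for all archimedean $v$. Change the coordinate $t$ so that this point is $\infty$. Remove it from $U$, and remove its fibre from $V$ and from the $W_v$. Now $U\subset\mathbb{A}^1_k$ is defined by $F_1\cdots F_s\neq0$, for some monic irreducible $F_i\in k[t]$. For real $v$, keep only the part of $W_v$ where all the $F_i(t)$ are positive. At the archimedean places, the sets $f(W_v)$ then have the shape required in Lemma \ref{H1}.

Let $B'\subset\Br(V)$ consist of $B$ and of the cyclic algebras $(F_i(t),\chi)$, where $\chi$ runs over the characters of $\Gal(M/k)$. These algebras vanish on $W_v$ for archimedean $v$.

Enlarge $S$, taking $W_v=V(k_v)$ at the new places, so that:
\begin{itemize}
\item Lemma \ref{H1} applies to the $F_i$, and $M/k$ is unramified outside $S$;
\item $V\to U$ extends to a torsor $\mathcal{V}\to\mathcal{U}=\Spec\cO_S[t,1/(F_1\cdots F_s)]$ under an $\cO_S$-torus, and the elements of $B$ come from $\Br(\mathcal{V})$.
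\end{itemize}
Pick $x_v\in W_v$ for $v\in S$, and let $(x_v)_{v\in S_1}$ be the family given by Lemma \ref{formal}. For finite $v\in S_1$, now let $W_v$ be a neighbourhood of $x_v$ in $V(k_v)$ on which each element of $B'$ is constant, contained in the previous $W_v$ if $v\in S$. Then
\begin{equation}\label{sum}
\sum_{v\in S_1}\inv_v b(y_v)=0\quad\text{for all }b\in B'\text{ and all }(y_v)\in\prod_{v\in S_1}W_v.
\end{equation}

\smallskip
\emph{The fibre.} Apply Lemma \ref{H1} to $S_1$ and the sets $f(W_v)$. We obtain $\lambda\in\cO_{S_1}$ and places $v_1,\dots,v_s\notin S_1$ such that $F_i(\lambda)$ is a uniformiser at $v_i$ and a unit at every other place outside $S_1$. For each $\chi$, the invariants of $(F_i(\lambda),\chi)$ at the places of $S_1$ add up to zero by \eqref{sum}. Those outside $S_1\cup\{v_i\}$ vanish. By reciprocity the invariant at $v_i$, which is $\pm\chi(\mathrm{Frob}_{v_i})$, vanishes too. As $M/k$ is abelian, $v_i$ splits completely in $M$.

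\smallskip
\emph{The point.} We define $y\in V_\lambda(\A_k)$ place by place.
\begin{itemize}
\item For $v\in S_1$, let $y_v$ be a point of $W_v$ above $\lambda$.
\item For $v=v_i$, embed $M$ in $k_v$. By \eqref{section}, all $b\in B$ vanish at $\sigma(\lambda)\in X_\lambda(k_v)$. Since $V_\lambda$ is a dense open subset of the smooth variety $X_\lambda$, they also vanish at some nearby point $y_v\in V_\lambda(k_v)$.
\item For any other $v$, we have $\lambda\in\mathcal{U}(\cO_v)$. A torsor under an $\cO_v$-torus is trivial, by Lang's theorem and Hensel's lemma. So there is a point $y_v\in\mathcal{V}(\cO_v)$ above $\lambda$. All $b\in B$ vanish there, as $\Br(\cO_v)=0$.
\end{itemize}
By \eqref{sum}, $y$ is orthogonal to $B$. Proposition \ref{fibres} gives a point of $V_\lambda(k)$ which lies in $W_v$ for every $v\in S$. \qed

\subsection{Proof of Theorem \ref{smeets}}\label{deduction}
The finiteness assertion is contained in \eqref{finite}. Since $X^\circ$ is generically projective, its generic fibre is $X_\eta$. Let $\sigma\in X_\eta(\kab(t))$ be the generic point of the given section $\mathbb{A}^1_{\kab}\to X^\circ$. Clearly $\sigma^*$ kills every class which vanishes on $X_\eta\otimes_k\kab$. On $\Br(X^\circ)$, it factors through
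\[
\Br(\mathbb{A}^1_{\kab})=\Br(\kab)=0;
\]
the last equality holds because $\kab$ is algebraic over $\Q$ and contains all roots of unity \cite[II, \S 3.3]{Ser}. Thus \eqref{hyp} holds, and Theorem \ref{main} applies. \qed

\section{An application}\label{appl}

We recover \cite[Corollaire 1.4]{Sm}. The verification of \eqref{hyp} is an argument of Colliot-Th\'el\`ene \cite[Proposition 1.1]{CT}, also used in \cite{Sm}.

\begin{coro}
Let $f:X\to\mathbb{P}^1_k$ be a fibration in torsors under a torus which becomes quasi-trivial over a cyclic extension $M/k$. Under Schinzel's hypothesis, $X(k)$ is dense in $X(\A_k)^{\Br(X)}$.
\end{coro}

\begin{proof}
Put $H=\Gal(M/k)$. Over $M(t)$, the variety $X_\eta$ is rational, so it has a point $\sigma$ and its Brauer group is $\Br(M(t))$. Any $b\in\Br(X_\eta)$ thus restricts to an element of $\Br(M(t))^H$. This element comes from some $\gamma\in\Br(\eta)$, because the obstruction lies in $H^3(H,M(t)^*)\simeq H^1(H,M(t)^*)=0$. Then $\sigma^*(b-f^*\gamma)=0$, which proves \eqref{hyp}.
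\end{proof}

\section{A remark on Schinzel's hypothesis}\label{schinzel}

Schinzel's hypothesis concerns irreducible polynomials $R_1,\dots,R_s\in\Z[z]$ with positive leading coefficients, such that no prime divides all the values of their product on $\Z$. It asserts that the $R_i(n)$ are simultaneously prime for infinitely many integers $n>0$. Lemma \ref{H1} is a known consequence, used in \cite{Sm} as well. Since we rely on the sign of $\lambda$ at the real places, we recall Serre's argument.

\begin{proof}[Proof of Lemma \ref{H1}]
We may add a place $v$ to $S$, taking for $\Omega_v$ the set of elements of $\cO_v$ at which all the $F_i$ take unit values. This set is non-empty because the residue field has more than $d$ elements. So we may assume that $\cO_S=\cO_k[1/m]$ for an integer $m\ge2$.

By strong approximation, there are $a\in\cO_S$ and a power $N$ of $m$ such that $a+N\cO_k\subset\Omega_v$ for all finite $v\in S$. Let $e_i$ be a root of $F_i$. Move $a$ within this coset so that each $e_i-a$ is non-zero and generates $k(e_i)$ over $\Q$. This only requires avoiding finitely many proper affine $\Q$-subspaces of $k$. The monic polynomial $P_i(z)=N_{k/\Q}F_i(a+z)\in\Z[1/m][z]$ is then irreducible.

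Write $P_i(0)=u_ir_i$, where $u_i$ is a positive unit of $\Z[1/m]$ and $r_i$ is an integer prime to $m$. After increasing $N$, the polynomial $R_i(z)=P_i(Nz)/u_i$ lies in $r_i+m\Z[z]$. No prime dividing $m$ divides any of its values. Any other prime $p$ exceeds $d$, and $\prod_iR_i$ has degree $d$ modulo $p$, so $p$ does not divide all the values of this product.

Choose a large $n$ such that all the $R_i(n)$ are prime, and put $\lambda=a+Nn$. Then $\lambda\in\Omega_v$ for all $v\in S$, and the ring $\cO_S/(F_i(\lambda))$ has prime order $R_i(n)$.
\end{proof}

\end{document}
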